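\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\tn}[1]{\mathbb{#1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vv}{\vc{v}}
\newcommand{\vw}{\vc{w}}
\newcommand{\vh}{\vc{h}}
\newcommand{\vG}{\vc{G}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\Div}{\mathrm{div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\Del}{\Delta_x}
\newcommand{\TN}{\mathcal{T}^N}
\newcommand{\D}{\mathrm{d}}
\newcommand{\dt}{\,\D t}
\newcommand{\ds}{\,\D s}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\left\langle #1,\, #2\right\rangle}
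\DeclareMathOperator{\tr}{tr}

\title{A short proof of ill-posedness for the compressible Euler system
with stochastic forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Breit, Feireisl and Hofmanov\'a proved that the barotropic Euler system with
additive or linear multiplicative noise has infinitely many bounded weak
solutions adapted to a given filtration, up to arbitrarily large stopping
times. We give a short self-contained proof. The solutions are built as series
of explicit localized plane waves, and the errors caused by the noise are
summed by the Borel--Cantelli lemma. Neither Baire's theorem nor a measurable
selection theorem is used. The noise is not stopped, so the solutions are
global in time.
\end{abstract}

\section{Introduction}\label{i}

In two or more space dimensions, the initial data do not determine a weak
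solution of the Euler equations of gas dynamics. De Lellis and Sz\'ekelyhidi
\cite{DS09,DS10} showed this by \emph{convex integration}, and it is natural to
ask whether a random force changes the picture. We study the system
\begin{align}
\D\vr+\Div(\vr\vu)\dt&=0,\label{i1}\\
\D(\vr\vu)+\Div(\vr\vu\otimes\vu)\dt+\Grad p(\vr)\dt&=\Sigma\,\D\beta,\label{i2}\\
\vr(0,\cdot)=\vr_0,\qquad \vr\vu(0,\cdot)&=(\vr\vu)_0\label{i3}
\end{align}
on the torus $\TN=\tn{R}^N/\tn{Z}^N$, $N\ge2$. The unknowns are the density
$\vr$ and the velocity $\vu$, the pressure law $p$ is given, and $\beta$ is a
real Wiener process. The noise is additive or linear multiplicative, that is,
\begin{equation}\label{i4}
\Sigma=\vr\vG(x)\qquad\text{or}\qquad\Sigma=\vr\vu .
\end{equation}

Breit, Feireisl and Hofmanov\'a \cite{BFH} proved that all regular initial data
without vacuum give rise to infinitely many bounded weak solutions, adapted to
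the given filtration and defined up to stopping times $\tau_M\to\infty$. They
reduce the problem to an abstract Euler system of the type introduced in
\cite{Fei}. They then prove a stochastic oscillatory lemma in four successive
versions, starting from the Kuratowski--Ryll-Nardzewski selection theorem, and
conclude by a Baire category argument in a space of processes. Their
subsolutions must obey a strict inequality uniformly in $\omega$. For this
reason all paths are confined to deterministic compact sets, and the noise is
stopped.

Hofmanov\'a, Zhu and Zhu \cite{HZZ1} treated the incompressible Euler system,
also with Baire's theorem and stopping times. In other situations the stopping
times have been removed. Chiodaroli, Feireisl and Flandoli \cite{CFF} use a
random change of time for the full Euler system with multiplicative noise and
special data. For incompressible fluids one can restart the construction at the
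stopping time \cite{HZZ2}, or propagate moment estimates through a quantitative
iteration \cite{CDZ,HZZ3}.

\medskip

Our aim is to prove the theorem of \cite{BFH} by a direct and elementary
argument. The main observation is that \emph{the oscillations need not preserve
the subsolution inequality}. Write this inequality as $\tn{R}\ge0$, where
$\tn{R}$ is the Reynolds stress. If a perturbation violates it at time $t$, we
add to $\tn{R}$ the least multiple $\ep(t)\tn{I}$ of the identity that restores
it. This correction has zero divergence and requires no knowledge of the
future. Along every continuous path it tends to zero as the grid carrying the
oscillations is refined. By the Borel--Cantelli lemma, the corrections are
therefore almost surely summable along a suitable \emph{deterministic} sequence
of grids. No estimate has to be uniform in $\omega$, or even integrable. Thus
strict subsolutions, compact ranges, stopping times and the truncation of the
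data all disappear from the proof.

Several ingredients come from earlier work. From \cite{BFH} we keep the
reduction to an abstract Euler system, the exponential transformation of the
multiplicative noise, and the freezing of coefficients at the initial time of
each grid cell. Subsolutions and plane waves localized by a potential are due
to De Lellis and Sz\'ekelyhidi. So is the identity \eqref{c3} below, which
serves in the proof of \cite[Lemma 3]{DS10} to identify extreme points. The
closest deterministic scheme is the recent one of Demmel and Wiedemann
\cite{DW}, who iterate waves directed along the top eigenvector of $\tn{R}$.
They need to control only the total energy and obtain solutions in $L^2$. Here
the solutions must be bounded, so we use this direction with a trace-free flux
and a smaller amplitude. Shifting the stress by a multiple of the identity is a
standard device, see e.g.\ \cite[Lemma 3]{DW}, and so is one-sided
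mollification in time. Our convergence proof is an instance of the principle
that controlled weak convergence implies strong convergence, see
\cite[Section 4.1]{Sz}. No result from these papers is used in the proofs.

Section \ref{M} contains the definition of solutions and the theorem. In
Section \ref{T} we construct the density, and in Section \ref{AE} we reduce the
problem for the momentum to an abstract Euler system. The oscillatory lemma is
proved in Section \ref{CI} and iterated in Section \ref{Inf}.

\section{Problem formulation and main result}\label{M}

Fix a stochastic basis $(\Omega,\mathfrak F,(\mathfrak F_t)_{t\ge0},\tn{P})$
with a complete right-continuous filtration, and a standard
$(\mathfrak F_t)$-Wiener process $\beta$. We write $\ip{\cdot}{\cdot}$ for the
scalar product in $L^2(\TN)$ of scalar, vector or matrix valued functions.
Throughout, $\phi\in C^\infty(\TN)$ and $\bfphi\in C^\infty(\TN;\tn{R}^N)$
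denote deterministic test functions.

\begin{Definition}\label{MD1}
Let $\tau$ be a bounded stopping time. The triple $[\vr,\vu,\tau]$ is a
\emph{weak solution} of \eqref{i1}--\eqref{i3} if:
\begin{enumerate}[i)]
\item $\vr$ is adapted, and a.s.\ $\vr>0$ and
$\vr\in C([0,\tau];W^{1,\infty}(\TN))$;
\item $\ip{\vr\vu}{\bfphi}$ is adapted for every $\bfphi$, and a.s.
\[
\vr\vu\in C_{\rm weak}([0,\tau];L^2(\TN;\tn{R}^N))\cap
L^\infty((0,\tau)\times\TN;\tn{R}^N);
\]
\item for all $\phi$, $\bfphi$ and $t\ge0$, a.s.
\begin{align*}
\ip{\vr(t\wedge\tau)-\vr_0}{\phi}
&=\int_0^{t\wedge\tau}\ip{\vr\vu}{\Grad\phi}\ds,\\
\ip{\vr\vu(t\wedge\tau)-(\vr\vu)_0}{\bfphi}
&=\int_0^{t\wedge\tau}\ip{\vr\vu\otimes\vu+p(\vr)\tn{I}}{\Grad\bfphi}\ds
+\int_0^{t\wedge\tau}\ip{\Sigma}{\bfphi}\D\beta .
\end{align*}
\end{enumerate}
\end{Definition}

This is \cite[Definition 2.1]{BFH}, except that we require all continuity
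properties on the closed interval $[0,\tau]$.

\begin{Theorem}\label{MT1}
Let $N\ge2$ and $p\in C(0,\infty)$. Let $\Sigma$ be as in \eqref{i4}, with a
deterministic $\vG\in W^{1,\infty}(\TN;\tn{R}^N)$. Suppose that the initial
data are $\mathfrak F_0$-measurable and that a.s.
\[
\vr_0\in C^2(\TN),\qquad(\vr\vu)_0\in C^2(\TN;\tn{R}^N),\qquad\vr_0>0 .
\]
Then there are processes $\vr$ and $\vu_L$, $L\in\tn{N}$, defined for all
$t\ge0$, such that $[\vr,\vu_L,\tau]$ is a weak solution of
\eqref{i1}--\eqref{i3} for every bounded stopping time $\tau$, and a.s.
\begin{equation}\label{M1}
\vr|\vu_L|^2\ge L\quad\text{a.e.\ in }(0,\infty)\times\TN .
\end{equation}
In particular, for every bounded stopping time with $\tau>0$ a.s., there are
infinitely many weak solutions with stopping time $\tau$.
\end{Theorem}

\begin{Remark}
The main result of \cite{BFH}, Theorem 2.3 there, assumes in addition that
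$N=2,3$, that the data are of class $C^3$, and that
$p\in C^1[0,\infty)\cap C^2(0,\infty)$ with $p(0)=0$. Given $T>0$, it provides
a non-decreasing family of positive stopping times $\tau_M\to\infty$ and
infinitely many weak solutions with $\tau=\tau_M\wedge T$. This follows from
Theorem \ref{MT1} with $\tau_M=M$, or with any other such family. As in
\cite{BFH}, no energy inequality is claimed.
\end{Remark}

\section{Construction of the density}\label{T}

By a \emph{field} we mean a random function $g$ on $[0,\infty)\times\TN$ that
is a.s.\ continuous and such that each $g(t,x)$ is $\mathfrak F_t$-measurable.
Its values are scalars, vectors, or \emph{symmetric} matrices. For matrices,
$|\cdot|$ is the operator norm. We put $Q_T=[0,T]\times\TN$ for $T\in\tn{N}$.
Constants denoted by $C$ or implicit in $O(\cdot)$ may depend on $\omega$ and
$T$. We shall often use the operator
\begin{equation}\label{T1}
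\tn{D}\vc{y}=\Grad\vc{y}+\Grad^t\vc{y}-(\Div\vc{y})\,\tn{I},
\qquad\text{for which}\qquad\Div\tn{D}\vc{y}=\Del\vc{y}.
\end{equation}
To treat both cases of \eqref{i4} at once, we set
\[
E=1\ \text{ in the additive case},\qquad
E=\exp\big(\beta(t)-t/2\big),\ \ \vG=0\ \text{ in the multiplicative case}.
\]

\subsection{Regularization of the noise}

The density will be transported by a velocity whose martingale part is
$\beta\vG$. To control $\Grad\vr$ we want this velocity to be of class $C^2$ in
$x$. If $\vG\in C^2$, the next lemma holds trivially with $\vc{B}=\beta\vG$ and
$\tn{F}=0$. Its only purpose is to cover all Lipschitz $\vG$.

\begin{Lemma}\label{TL1}
There are a vector field $\vc{B}$, with paths in $C([0,\infty);C^2(\TN))$, and a
matrix field $\tn{F}$ such that a.s.\ $\vc{B}(0)=0$ and
$\partial_t(\vc{B}-\beta\vG)=\Div\tn{F}$ in the sense of distributions.
\end{Lemma}

\begin{proof}
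Let $P_s=e^{s\Del}$ be the heat semigroup. As $\vG$ is Lipschitz,
$\|P_s\vG\|_{C^1}\le C$ and $\|P_s\vG\|_{C^2}\le Cs^{-1/2}$ for $0<s\le1$. For
$j\ge0$ put $\Gamma_j=-\int_{4^{-j-1}}^{4^{-j}}P_s\vG\ds$, so that
$\Del\Gamma_j=P_{4^{-j-1}}\vG-P_{4^{-j}}\vG$. Then
\[
\vG=P_1\vG+\sum_{j\ge0}\Del\Gamma_j\ \text{ uniformly},\qquad
\|\Gamma_j\|_{C^1}\le C4^{-j},\qquad\|\Del\Gamma_j\|_{C^2}\le C2^j .
\]
Extend $\beta$ by zero to $t<0$ and let
$\beta_j(t)=8^j\int_{t-8^{-j}}^t\beta(s)\ds$. These processes are adapted, of
class $C^1$, and vanish at $t=0$. Since $\beta$ is a.s.\ locally H\"older
continuous with exponent $2/5$, on $[0,T]$ we have
$|\beta-\beta_j|\le C8^{-2j/5}$ and $|\beta_j'|\le C8^{3j/5}$. Define
\[
\vc{B}=\beta P_1\vG+\sum_{j\ge0}(\beta-\beta_j)\Del\Gamma_j,\qquad
\tn{F}=-\sum_{j\ge0}\beta_j'\,\tn{D}\Gamma_j .
\]
The $j$-th terms are $O(2^{-j/5})$ in $C([0,T];C^2)$ and in $C(Q_T)$,
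respectively, so both series converge. Finally,
$\vc{B}-\beta\vG=-\sum_j\beta_j\Del\Gamma_j$ uniformly on $Q_T$. We
differentiate term by term and use \eqref{T1}.
\end{proof}

\subsection{Equation of continuity}

Let $\vc{U}=(\vr\vu)_0/\vr_0+\vc{B}$, and let $X$ be the flow of $E\vc{U}$,
with $X(0,x)=x$. We define $\vr$ by
\[
\vr(t,X(t,x))=\vr_0(x)\exp\Big(-\int_0^tE(s)\,(\Div\vc{U})(s,X(s,x))\ds\Big).
\]
Since $E\vc{U}\in C([0,\infty);C^2)$, the right-hand side is $C^1$ in $(t,x)$,
and $(t,x)\mapsto(t,X(t,x))$ is a $C^1$ diffeomorphism. Hence, a.s.,
\begin{equation}\label{T2}
0<\vr\in C^1([0,\infty)\times\TN),\qquad
\partial_t\vr+\Div(E\vr\vc{U})=0,\qquad\vr(0)=\vr_0 .
\end{equation}
The value $\vr(t,x)$ depends continuously on $\vr_0$ and on
$E\vc{U}|_{[0,t]}\in C([0,t];C^2)$. Thus $\vr$ is a field, and so are
$\Grad\vr$ and $\partial_t\vr$. All our solutions have this density.

\section{Reduction to an abstract Euler problem}\label{AE}

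Given a scalar field $r>0$, a vector field $\vh$ and a matrix field $\tn{M}$,
consider the problem
\[
\partial_t(\vv-\vh)+\Div(\tn{S}+\tn{M})=0,\quad\Div(\vv-\vh)=0,\quad
\vv(0)=\vh(0),\qquad\tn{S}=\frac{\vv\otimes\vv}{r}.
\]
The three linear conditions mean that a.s., for all $t\ge0$, $\phi$ and
$\bfphi$,
\begin{equation}\label{AE1}
\ip{(\vv-\vh)(t)}{\bfphi}=\int_0^t\ip{\tn{S}+\tn{M}}{\Grad\bfphi}\ds,
\qquad\ip{(\vv-\vh)(t)}{\Grad\phi}=0 .
\end{equation}

\begin{Proposition}\label{AP1}
For any such $r,\vh,\tn{M}$ and any scalar field $e\ge0$, there is a process
$\vv$ such that:
\begin{enumerate}[i)]
\item $\ip{\vv}{\bfphi}$ is adapted for every $\bfphi$, and a.s.\
$\vv\in C_{\rm weak}([0,T];L^2)\cap L^\infty(Q_T)$ for all $T$;
\item \eqref{AE1} holds with $\tn{S}=\vv\otimes\vv/r$;
\item a.s., $|\vv|^2/r\ge e$ a.e.\ in $(0,\infty)\times\TN$.
\end{enumerate}
\end{Proposition}

The proof occupies Sections \ref{CI} and \ref{Inf}. We first choose the
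coefficients that correspond to \eqref{i1}--\eqref{i3}. Let
\[
\vc{f}=\vc{U}\,\partial_t\vr-\tn{F}\,\Grad\vr,\qquad
\overline{\vc{f}}(t)=\int_{\TN}\vc{f}(t,x)\,\D x,\qquad
\tn{A}=\tn{D}\Del^{-1}(\vc{f}-\overline{\vc{f}}).
\]
The gradient of the Green function of the torus is integrable, so $\tn{A}$ is a
field. By \eqref{T1}, $\Div\tn{A}=\vc{f}-\overline{\vc{f}}$. We take
\begin{equation}\label{AE2}
r=\frac{\vr}{E},\qquad\vh=\vr\vc{U}-\int_0^t\overline{\vc{f}}\ds,\qquad
\tn{M}=\frac{p(\vr)}{E}\,\tn{I}+\vr\tn{F}+\tn{A}.
\end{equation}

\begin{Lemma}\label{AL1}
Let $\vv$ satisfy i) and ii) of Proposition \ref{AP1} with the coefficients
\eqref{AE2}, and define $\vu$ by $\vr\vu=E\vv$. Then $[\vr,\vu,\tau]$ is a weak
solution for every bounded stopping time $\tau$.
\end{Lemma}

\begin{proof}
Regularity and adaptedness follow from i) and \eqref{T2}, and
$\vr\vu(0)=\vh(0)=(\vr\vu)_0$. As $\vv-\vr\vc{U}$ is divergence free,
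\eqref{T2} also gives the equation of continuity.

By Lemma \ref{TL1}, $\vc{Z}=\vc{U}-\beta\vG$ satisfies
$\partial_t\vc{Z}=\Div\tn{F}$. Both $\vc{Z}$ and $\tn{F}$ are continuous, so we
may test this equation with the $C^1$ function $\vr\bfphi$:
\[
\D\ip{\vr\vc{Z}}{\bfphi}
=\ip{\vc{Z}\,\partial_t\vr-\tn{F}\Grad\vr}{\bfphi}\dt
-\ip{\vr\tn{F}}{\Grad\bfphi}\dt .
\]
The process $\ip{\vr\vG}{\bfphi}$ is adapted and $C^1$, so It\^o's product rule
gives
\[
\D\ip{\vr\beta\vG}{\bfphi}
=\ip{\beta\vG\,\partial_t\vr}{\bfphi}\dt+\ip{\vr\vG}{\bfphi}\D\beta .
\]
Adding these identities and using $\vc{f}-\overline{\vc{f}}=\Div\tn{A}$, we find
\[
\D\ip{\vh}{\bfphi}
=-\ip{\vr\tn{F}+\tn{A}}{\Grad\bfphi}\dt+\ip{\vr\vG}{\bfphi}\D\beta .
\]
Together with \eqref{AE1} and $\vv\otimes\vv/r=\vr\vu\otimes\vu/E$, this yields
\[
\D\ip{\vv}{\bfphi}
=\frac1E\ip{\vr\vu\otimes\vu+p(\vr)\tn{I}}{\Grad\bfphi}\dt
+\ip{\vr\vG}{\bfphi}\D\beta .
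\]
In the additive case $E=1$, and this is the momentum equation. In the
multiplicative case the last term is absent and $\D E=E\,\D\beta$, so the
momentum equation follows from the product rule for $E\ip{\vv}{\bfphi}$. The
integrated equations are identities between continuous processes, and may
therefore be evaluated at $t\wedge\tau$.
\end{proof}

\section{Convex integration}\label{CI}

From now on $r>0$, $\vh$ and $\tn{M}$ are arbitrary fields.

\begin{Definition}
A \emph{subsolution} is a pair of fields $[\vv,\tn{S}]$ that satisfies
\eqref{AE1} and, a.s., $\tn{S}\ge\vv\otimes\vv/r$ at every point.
\end{Definition}

\subsection{Geometry of a single wave}

Let $r>0$, $\vv\in\tn{R}^N$ and a symmetric matrix $\tn{S}\ge\vv\otimes\vv/r$ be
given. Define
\begin{equation}\label{c1}
\tn{R}=\tn{S}-\frac{\vv\otimes\vv}{r},\qquad
a=\sqrt{|\vv|^2+r|\tn{R}|}-|\vv|,\qquad\text{so that}\quad
a^2+2a|\vv|=r|\tn{R}| .
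\end{equation}
We call $\tn{R}$ the \emph{Reynolds stress} and $a$ the \emph{amplitude}.

\begin{Lemma}\label{CL1}
There are orthonormal vectors $\xi,\eta\in\tn{R}^N$ and a number $\sigma$ with
$|\sigma|\le|\vv|/r$, all Borel functions of $(r,\vv,\tn{S})$, such that
\begin{equation}\label{c2}
\tn{S}+b\sigma(\xi\otimes\eta+\eta\otimes\xi)
-\frac{(\vv+b\xi)\otimes(\vv+b\xi)}{r}\ge0\qquad\text{whenever }|b|\le a .
\end{equation}
\end{Lemma}

\begin{proof}
Since $\tn{R}\ge0$, the matrix
$\lim_{k\to\infty}(1+|\tn{R}|)^{-k}(\tn{I}+\tn{R})^k$ is the orthogonal
projection onto the top eigenspace of $\tn{R}$. Let $\xi$ be its first non-zero
column, normalized, so that $\tn{R}\xi=|\tn{R}|\xi$. Project
$\vv,\vc{e}_1,\dots,\vc{e}_N$ onto $\xi^\perp$, where the $\vc{e}_i$ form the
standard basis, and let $\eta$ be the first non-zero projection, normalized. It
exists because $N\ge2$. Put $\sigma=\vv\cdot\eta/r$. These choices are Borel,
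and $\vv=(\vv\cdot\xi)\xi+r\sigma\eta$. Hence the left-hand side of \eqref{c2}
equals
\begin{equation}\label{c3}
\tn{R}-\frac{b^2+2b\,\vv\cdot\xi}{r}\,\xi\otimes\xi .
\end{equation}
By \eqref{c1}, this is bounded below by $\tn{R}-|\tn{R}|\,\xi\otimes\xi\ge0$.
\end{proof}

\subsection{Oscillatory lemma}

We write $(\cdot,\cdot)_T$ and $\|\cdot\|_T$ for the scalar product and the
norm of $L^2(Q_T)$.

\begin{Lemma}\label{OL}
There is a deterministic $c=c(N)>0$ with the following property. Let
$[\vv,\tn{S}]$ be a subsolution with amplitude $a$. Then there are subsolutions
$[\vv+\vw^n,\tn{S}^n]$ and continuous adapted processes $\ep^n=\ep^n(t)\ge0$,
$n\in\tn{N}$, such that a.s., for every $T\in\tn{N}$, as $n\to\infty$:
\begin{enumerate}[i)]
\item $\tr\tn{S}^n=\tr\tn{S}+N\ep^n$, and $\ep^n\to0$ uniformly on $[0,T]$;
\item $\vw^n\to0$ weakly in $L^2(Q_T)$;
\item $\|\vw^n\|_T^2\to c\,\|a\|_T^2$.
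\end{enumerate}
\end{Lemma}

\begin{proof}
\textbf{Step 1: The waves.}
Fix $\chi\in C_c^\infty((0,1)^{1+N})$ with $0\le\chi\le1$ and
$c:=\frac12\int\chi^2>0$. Write $z=(t,x)$ and divide
$[0,\infty)\times[0,1)^N$ into cubes $K=z_K+[0,1/n)^{1+N}$. Let
$a_K,\xi_K,\eta_K,\sigma_K$ be given by \eqref{c1} and Lemma \ref{CL1} for the
values of $r,\vv,\tn{S}$ at the corner $z_K=(t_K,x_K)$. On $K$ put
\begin{gather*}
\chi_K(z)=\chi(n(z-z_K)),\qquad\theta_K(z)=\eta_K\cdot x-\sigma_Kt,\qquad
\Phi=n^{-6}a_K\,\chi_K\cos(n^2\theta_K),\\
\vc{y}^n=(\eta_K\cdot\Grad\Phi)\,\xi_K-(\xi_K\cdot\Grad\Phi)\,\eta_K .
\end{gather*}
The function $\vc{y}^n$ vanishes near the boundary of each cube. It is
therefore smooth on $[0,\infty)\times\TN$ and zero near $t=0$. Moreover,
$\Div\vc{y}^n=0$. Set
\[
\vw^n=\Del\vc{y}^n,\qquad\tn{V}^n=-\tn{D}\,\partial_t\vc{y}^n .
\]
By \eqref{T1},
\begin{equation}\label{c4}
\partial_t\vw^n+\Div\tn{V}^n=0,\qquad\Div\vw^n=0,\qquad\vw^n(0)=0,\qquad
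\tr\tn{V}^n=0 .
\end{equation}
The parameters used in $K$ are $\mathfrak F_{t_K}$-measurable, and $t\ge t_K$
in $K$. Hence $\vw^n$ and $\tn{V}^n$ are fields.

\medskip\noindent
\textbf{Step 2: The correction.}
Define
\begin{gather*}
\tn{H}^n=\tn{S}+\tn{V}^n-\frac{(\vv+\vw^n)\otimes(\vv+\vw^n)}{r},\\
\ep^n(t)=\max_{x\in\TN}\,\max\big\{0,-\lambda_{\min}[\tn{H}^n(t,x)]\big\},
\qquad\tn{S}^n=\tn{S}+\tn{V}^n+\ep^n\tn{I},
\end{gather*}
where $\lambda_{\min}$ is the least eigenvalue. The process $\ep^n$ is
continuous, adapted and independent of $x$, and $\tn{H}^n+\ep^n\tn{I}\ge0$. In
view of \eqref{c4}, $[\vv+\vw^n,\tn{S}^n]$ is a subsolution for every $n$, and
$\tr\tn{S}^n=\tr\tn{S}+N\ep^n$.

\medskip\noindent
\textbf{Step 3: The limit $n\to\infty$.}
Fix $T$ and an $\omega$ outside the exceptional null set. On $Q_T$ the functions
$r,1/r,\vv,\tn{S},a$ are bounded and uniformly continuous. In particular, $a_K$
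and $\sigma_K$ are bounded independently of $n$ and of $K\subset Q_T$. In a
third derivative of $\Phi$, a term in which $j$ derivatives fall on $\chi_K$ is
$O(n^{-6}n^jn^{2(3-j)})=O(n^{-j})$. Keeping the terms with $j=0$ and using the
orthonormality of $\xi_K,\eta_K$, we obtain, uniformly on all $K\subset Q_T$,
\begin{equation}\label{c5}
\vw^n=b\,\xi_K+O(1/n),\qquad
\tn{V}^n=b\,\sigma_K(\xi_K\otimes\eta_K+\eta_K\otimes\xi_K)+O(1/n),
\end{equation}
where $b=a_K\chi_K\sin(n^2\theta_K)$, so that $|b|\le a_K$.

By \eqref{c5} and uniform continuity, $\tn{H}^n(z)$ differs by a uniformly
vanishing error from the left-hand side of \eqref{c2}, formed with $b(z)$ and
the values of $r,\vv,\tn{S}$ at $z_K$. That matrix is non-negative, which
proves i).

The functions $\vw^n=\Del\vc{y}^n$ are uniformly bounded on $Q_T$, while
$\vc{y}^n\to0$ uniformly. This proves ii).

Finally, $b^2=\frac12a_K^2\chi_K^2\,(1-\cos(2n^2\theta_K))$. One integration by
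parts in the direction $\eta_K$ shows that
$\int_K\chi_K^2\cos(2n^2\theta_K)\,\D z=O(|K|/n)$. Therefore
\[
\int_K|\vw^n|^2\,\D z=|K|\,\big(c\,a(z_K)^2+O(1/n)\big).
\]
Summing over $K\subset Q_T$ gives a Riemann sum for $c\|a\|_T^2$, up to
$O(1/n)$. This proves iii).
\end{proof}

\section{Infinitely many solutions}\label{Inf}

We prove Proposition \ref{AP1} in Sections \ref{it} and \ref{conv}, and then
deduce Theorem \ref{MT1}.

\subsection{A sequence of subsolutions}\label{it}

We start from
\[
\vv_1=\vw_0=\vh,\qquad\tn{S}_1=\kappa(t)\tn{I}-\tn{M},\qquad
\kappa(t)=\max_{x\in\TN}\Big(|\tn{M}|+\frac{|\vh|^2}{r}+e\Big)(t,x).
\]
Then \eqref{AE1} holds and $\tn{S}_1\ge\vh\otimes\vh/r+e\tn{I}$. So
$[\vv_1,\tn{S}_1]$ is a subsolution with $\tr\tn{S}_1\ge e$.

Suppose that a subsolution $[\vv_k,\tn{S}_k]$ with
$\vv_k=\vw_0+\dots+\vw_{k-1}$ has been constructed. Let $\tn{R}_k$ and $a_k$ be
its Reynolds stress and amplitude, and apply Lemma \ref{OL} to it. For each
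$T\in\tn{N}$, the finite random variables
\[
\delta^n(T)=\max_{[0,T]}\ep^n+\sum_{j<k}\big|(\vw^n,\vw_j)_T\big|
+\Big|\,\|\vw^n\|_T^2-c\|a_k\|_T^2\Big|
\]
tend to zero a.s.\ as $n\to\infty$, hence in probability. We fix a
deterministic $n$ such that
\[
\tn{P}\Big(\max_{1\le T\le k}\delta^n(T)>2^{-k}\Big)\le2^{-k},
\]
and set
\[
\vw_k=\vw^n,\qquad\vv_{k+1}=\vv_k+\vw_k,\qquad\tn{S}_{k+1}=\tn{S}^n,\qquad
\delta_k(T)=\delta^n(T).
\]
This completes the induction. By the Borel--Cantelli lemma, a.s.
\begin{equation}\label{I1}
\Lambda(T):=\sum_{k\ge1}\delta_k(T)<\infty\qquad\text{for all }T\in\tn{N}.
\end{equation}

\subsection{Convergence}\label{conv}

Fix $T$ and an $\omega$ for which \eqref{I1} and the defining properties of all
the subsolutions hold. By Lemma \ref{OL} i),
\begin{equation}\label{I2}
e\le\tr\tn{S}_k=\frac{|\vv_k|^2}{r}+\tr\tn{R}_k\le\tr\tn{S}_1+N\Lambda(T)
\qquad\text{on }Q_T .
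\end{equation}
As $\tn{R}_k\ge0$, the functions $\vv_k$ are uniformly bounded on $Q_T$.

The increments are almost orthogonal:
$\sum_{i\ne j}|(\vw_i,\vw_j)_T|\le2\Lambda(T)$. It follows that
$\sum_{j<k}\|\vw_j\|_T^2\le\|\vv_k\|_T^2+2\Lambda(T)$ is bounded in $k$. So the
double series $\sum_{i,j}|(\vw_i,\vw_j)_T|$ converges, and
\[
\sup_{l>k}\|\vv_l-\vv_k\|_T^2\le\sum_{i,j\ge k}|(\vw_i,\vw_j)_T|\to0
\qquad\text{as }k\to\infty .
\]
Thus $\vv_k$ converges in $L^2(Q_T)$ to some $\vv\in L^\infty(Q_T)$. Moreover,
$c\|a_k\|_T^2\le\|\vw_k\|_T^2+\delta_k(T)\to0$. By \eqref{c1},
$|\tn{R}_k|=(a_k^2+2a_k|\vv_k|)/r\to0$ in $L^1(Q_T)$, and therefore
\begin{equation}\label{I3}
\tn{S}_k\to\frac{\vv\otimes\vv}{r}\qquad\text{in }L^1(Q_T).
\end{equation}
Taking traces and using \eqref{I2}, we get $|\vv|^2/r\ge e$ a.e.

By \eqref{AE1} and \eqref{I3}, $\ip{\vv_k(t)}{\bfphi}$ converges uniformly in
$t\in[0,T]$ for every smooth $\bfphi$. The uniform bound on $\vv_k$ extends
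this to all $\bfphi\in L^2$. Hence $\vv$ has a representative in
$C_{\rm weak}([0,T];L^2)$ such that $\vv_k(t)\to\vv(t)$ weakly for \emph{every}
$t$. It satisfies \eqref{AE1} with $\tn{S}=\vv\otimes\vv/r$. The sequence
$\vv_k$ does not depend on $T$, so $\vv$ is defined for all $t\ge0$. We put
$\vv=0$ on the exceptional null set. Finally, $\ip{\vv(t)}{\bfphi}$ is an a.s.\
limit of $\mathfrak F_t$-measurable variables, and is thus
$\mathfrak F_t$-measurable because the filtration is complete. Proposition
\ref{AP1} is proved. \qed

\subsection{Proof of Theorem \ref{MT1}}

For $L\in\tn{N}$, apply Proposition \ref{AP1} with the coefficients \eqref{AE2}
and $e=L/E$, and put $\vu_L=E\vv/\vr$. By Lemma \ref{AL1}, $[\vr,\vu_L,\tau]$
is a weak solution for every bounded stopping time $\tau$. Furthermore,
$\vr|\vu_L|^2=E|\vv|^2/r\ge L$ a.e., which is \eqref{M1}.

Suppose that $\tau>0$ a.s. For almost every $\omega$, each $\vr|\vu_L|^2$ is
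essentially bounded on $(0,\tau)\times\TN$. By \eqref{M1}, each $\vu_L$ then
agrees there with only finitely many of the others. So infinitely many of these
solutions are distinct. \qed

\end{document}
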